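\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\begin{center}
{\bf System of $k$ Derrida's models with an arbitrary constraint:\\
the free energy with bounded error per subsystem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip
The free energy of $k$ random energy models tied by an arbitrary constraint is expressed through a concave variational problem. If each subsystem can change its level in exponentially many ways, the error is $O(1)$ per subsystem, uniformly in the number of spins, in $k$ and in the constraint. The formula therefore contains every divergent finite size correction. For two subsystems it reduces to explicit equations. In the ferromagnetic model the deviation of the magnetization from unity is found within a factor $2^k+1$.

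\bigskip
Derrida's random energy model (REM) \cite{D} has $2^N$ independent Gaussian levels. Sourlas \cite{S} related its ferromagnetic version to optimal coding. With correlated sources in mind, Allakhverdian and Saakian \cite{AS} took two such models and allowed only the pairs of levels selected by a matrix with row sums $2^{hN}$. By saddle point arguments they obtained the terms of order $N$ in the free energy and estimated the corrections to the magnetization.

Some special constraints have been solved rigorously. A tree gives the generalized REM \cite{G}, whose finite size corrections and limit laws were found by Bovier and Kurkova \cite{BoK}. Bolthausen and Kistler \cite{BK} attached energies to overlapping blocks of spins. They found the leading order of the free energy and, under nondegeneracy conditions, the limiting Gibbs measure; see \cite{KS} for a nonlinear version. These works use the tree or product form of the configuration space. Results valid for arbitrary constraints, such as chaining bounds \cite{CR} and the selector process theorem \cite{PP}, lose a constant factor. Here that means an error of order $kN$.

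In this work the constraint and the number $k$ of subsystems are arbitrary. We construct a deterministic quantity $\Phi$ and prove, when each subsystem can change its level in at least $2^{hN}$ ways, that
\[
\E|\ln Z-\Phi|\le Kk\,(1+\beta J_{\max}/\sqrt h)
\]
with a universal constant $K$. For fixed $k$ we also obtain a bounded error for regular constraints, including those of \cite{G,BK}, with no assumption on coincidences of critical temperatures.

Several ideas are borrowed. The conditions defining $\Phi$ are a weighted form of the spread condition of Talagrand, used in \cite{FKNP}. Their one-level case underlies the marginal bounds of \cite{MN}. Planting combined with a second moment appears in \cite{MNSZ}. Transport from the exponential law was used to sharpen Gaussian concentration in \cite{Tan}.

\bigskip
Let subsystem $i=1,\dots,k$ have a finite set $V_i$ of levels, and let $V$ be the disjoint union of these sets. A configuration $s=(s_1,\dots,s_k)$ is also regarded as a $k$-element subset of $V$. The constraint is any array $C_s\ge0$ with nonempty support $S$, and sums over $s$ run over $S$. As in \cite{AS}, the energies of subsystem $i$ are independent Gaussians of variance $NJ_i^2/2$. With independent standard Gaussians $g_v$, $v\in V$, and $a_i=\beta J_i\sqrt{N/2}>0$, put
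\begin{equation}
H_s=\sum_i a_ig_{s_i},\qquad Z=\sum_sC_se^{H_s},\qquad
G_s=\frac{C_se^{H_s}}Z,\qquad F=\E\ln Z .
\end{equation}
For a set $I$ of subsystems, $Z^I$ and $F^I$ are obtained by switching them off, that is, by setting $a_i=0$ for $i\in I$. Jensen's inequality gives $F^I\le F$.

We write $|a_I|^2=\sum_{i\in I}a_i^2$, $g_A=(g_v)_{v\in A}$ and $Q(x)=\mathbb P(g>x)$. Further, $\gamma$ is the standard Gaussian measure in any dimension, $\KL$ is relative entropy and $\mathcal H$ is Shannon entropy. The constants $K$ are universal and may change from line to line.

We start from the Gibbs principle
\begin{equation}\label{gibbs}
\ln Z=\max_q\sum_sq_s(H_s+\ln C_s-\ln q_s),
\end{equation}
where $q$ runs over probability vectors and the maximum is at $q=G$. The weight $G_s$ depends on all the disorder. We replace it by a function $f_s\ge0$ of the $k$ variables $g_s$ alone. Call the family $f$ {\it admissible} if
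\begin{equation}\label{adm}
\sum_s\E f_s=1,\qquad \sum_{s\supset A}\E(f_s\mid g_A)\le1
\quad\mbox{for all } A\subset V .
\end{equation}
The choice $A=s$ shows that $f_s\le1$. Define
\begin{equation}\label{Phi}
\Phi=\sup_{f\ {\rm admissible}}\mathcal V(f),\qquad
\mathcal V(f)=\sum_s\E\,f_s(H_s+\ln C_s-\ln f_s).
\end{equation}
This is a concave problem with linear constraints, and it involves only $k$-fold Gaussian integrals.

The family $f_s=\E(G_s\mid g_s)$ is admissible, because $\sum_sG_s=1$. By (\ref{gibbs}) and the concavity of $-t\ln t$, its value is at least $F$. Hence $F\le\Phi$.

For the opposite bound, take any admissible $f$ and consider the probability density $\Lambda=\sum_sf_s$. If $s\cap s'=A$, then $f_s$ and $f_{s'}$ are independent given $g_A$. Therefore
\begin{equation}\label{second}
\E\Lambda^2=\sum_s\sum_{A\subset s}\E\Big[f_s\sum_{s':\,s'\cap s=A}\E(f_{s'}\mid g_A)\Big]\le2^k .
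\end{equation}
It follows that $0\le\E\Lambda\ln\Lambda\le\ln\E\Lambda^2\le k\ln2$. Inserting $q_s=f_s/\Lambda$ in (\ref{gibbs}) gives
\begin{equation}\label{plant}
\mathcal V(f)\le\E\Lambda\ln Z-\E\Lambda\ln\Lambda\le\E\Lambda\ln Z .
\end{equation}
It remains to remove $\Lambda$. Gaussian concentration would cost $k\sqrt N$. The next lemma does better by using the fact that the Gaussian tail is steep at high levels.

\medskip\noindent{\bf Lemma.} {\it Let $\mu_i\ge0$ and $L=\max_i a_i/(1+\mu_i)$. For every probability density $\Lambda$ of the disorder with $\kappa=\E\Lambda\ln\Lambda<\infty$,}
\begin{equation}\label{key}
\E\Lambda\ln Z\le\max_I\Big(F^I+\sum_{i\in I}a_i\mu_i\Big)+K(1+L)(k+\kappa).
\end{equation}

\noindent{\it Proof.} We use Talagrand's transportation inequality \cite{T}. Let $\nu$ be a finite product of laws with density $e^{-|t|}/2$. Then any law $\nu'$ can be coupled with $\nu$ so that the coordinate distances $\Delta_v$ satisfy
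\begin{equation}\label{tal}
\E\sum_v\min(\Delta_v,\Delta_v^2)\le K\,\KL(\nu'|\nu).
\end{equation}
The odd function $\chi$ with $\chi(x)=-\ln(2Q(x))$ for $x\ge0$ maps $\gamma$ to $\nu$. Its derivative is the Gaussian hazard rate at $|x|$, so
\[
\chi'(x)\ge\max(|x|,\sqrt{2/\pi})\ge(1+|x|)/3 .
\]
For $y\ge0$ and $x<y$, the mean of $|t|$ over $[x,y]$ is at least $y/4$. Thus
\begin{equation}\label{chi}
y-x\le\frac{12\,|\chi(y)-\chi(x)|}{1+y}\qquad(y\ge0,\ x\in\mathbb R).
\end{equation}

Draw the disorder $Y$ from the law $\Lambda\gamma$, and then draw $s$ from the Gibbs weights of $Y$. By (\ref{gibbs}),
\begin{equation}\label{split}
\E\Lambda\ln Z=\E[H_s(Y)+\ln C_s]+\mathcal H(s\mid Y).
\end{equation}
The random set $I=\{i:Y_{s_i}<\mu_i\}$ has entropy at most $k\ln2$. So the relative entropy, with respect to $\gamma$, of the law of $Y$ given $I$ has mean at most $\kappa+k\ln2$.

Apply (\ref{tal}) in the coordinates $\chi$, separately for each value of $I$. This produces a standard Gaussian vector $X$ independent of $I$. We take it conditionally independent of $s$ given $(I,Y)$. Put $\Delta_v=|\chi(Y_v)-\chi(X_v)|$. Since $\Delta\le1+\min(\Delta,\Delta^2)$ and $s$ has $k$ elements,
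\[
\E\sum_{v\in s}\Delta_v\le K(k+\kappa).
\]
Inequality (\ref{chi}), applied for $i\notin I$, gives
\[
H_s(Y)\le\sum_{i\in I}a_i\mu_i+\sum_{i\notin I}a_iX_{s_i}+12L\sum_{v\in s}\Delta_v .
\]
By the conditional independence,
\[
\mathcal H(s\mid Y)\le\mathcal H(s\mid I,Y)+k\ln2\le\mathcal H(s\mid I,X)+k\ln2 .
\]
Finally, (\ref{gibbs}) for $Z^I(X)$, with $q$ the law of $s$ given $(I,X)$, gives
\[
\E\Big[\sum_{i\notin I}a_iX_{s_i}+\ln C_s\Big]+\mathcal H(s\mid I,X)\le\E\ln Z^I(X)\,.
\]
As $X$ is independent of $I$, the right side is the mean of $F^I$ over $I$. Substituting these four estimates in (\ref{split}) proves (\ref{key}). $\square$

\medskip
With $\mu=0$, inequalities (\ref{plant}) and (\ref{key}) give $\Phi\le F+Kk(1+a_{\max})$. Now suppose that for some $m\in(0,1]$
\begin{equation}\label{cond}
F^I\le\Phi-m|a_I|^2\qquad\mbox{for all } I .
\end{equation}
In words, every group of subsystems contributes to the free energy in proportion to its variance. Take $\mu_i=ma_i/2$, so that $L\le2/m$. Averaging (\ref{cond}) with $F^I\le F$ shows that the maximum in (\ref{key}) is at most $(F+\Phi)/2$. Hence
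\[
\Phi\le\tfrac12(F+\Phi)+Kk/m,\qquad\mbox{that is,}\qquad \Phi-F\le Kk/m .
\]
Next let $\Lambda$ be the indicator of $\{\ln Z>\Phi\}$ divided by the probability $p$ of this event. Then (\ref{key}) gives
\[
\E(\ln Z-\Phi)_+\le Kp\,(k+\ln(1/p))/m\le Kk/m .
\]
We have proved the main result.

\medskip\noindent{\bf Theorem 1.} {\it For every constraint, $0\le\Phi-F\le Kk(1+a_{\max})$. Under condition (\ref{cond}),}
\begin{equation}\label{main}
0\le\Phi-F\le\E|\ln Z-\Phi|\le Kk/m .
\end{equation}

We verify (\ref{cond}) in two situations. Call a {\it line} the set of all configurations that agree with a given one outside one subsystem. Suppose first that
\begin{equation}\label{deg}
\sum_{s'\in\ell}C_{s'}\ge DC_s\quad\mbox{for every line $\ell$ and every $s\in\ell$},\qquad D\ge256 .
\end{equation}
For a matrix of zeros and ones, this says that all nonzero row and column sums are at least $D$.

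Switch on subsystem $i$, with any set of the others already on. Let $\pi$ be the Gibbs law of $s_i$ before the switch. It is independent of $g_{V_i}$. Summing (\ref{deg}) over the lines in direction $i$, with their Boltzmann factors, gives $\pi_v\le1/D$. Given $\pi$, the mean gain in $\ln Z$ is $R(a_i)$, where
\[
R(t)=\E\ln\sum_v\pi_ve^{tg_v}.
\]
Put $\zeta_v=\pi_ve^{tg_v-t^2/2}$ and $\zeta=\sum_v\zeta_v$. Gaussian integration by parts gives $R'(t)=t\,(1-\E\sum_v\zeta_v^2/\zeta^2)$. For $t\le t_0=\sqrt{(\ln D)/2}$ we have $\E\zeta=1$ and ${\rm Var}\,\zeta\le\E\sum_v\zeta_v^2\le D^{-1/2}$. Therefore
\[
\E\sum_v\zeta_v^2/\zeta^2\le\mathbb P(\zeta<1/2)+4\E\sum_v\zeta_v^2\le8D^{-1/2}\le1/2 .
\]
So $R(t)\ge t^2/4$ for $t\le t_0$, and by convexity $R(t)\ge tt_0/4$ for $t\ge t_0$. Switching on the subsystems of $I$ one by one gives (\ref{cond}) with $m=\frac14\min(1,t_0/a_{\max})$.

\medskip\noindent{\bf Corollary 1.} {\it If (\ref{deg}) holds with $D\ge2^{hN}$, $h>0$, then for all $k$, $N$ and $\beta$}
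\begin{equation}\label{cor1}
\E|\ln Z-\Phi|\le Kk\,(1+\beta J_{\max}/\sqrt h).
\end{equation}

Dividing by $\beta$ and letting $\beta\to\infty$ determines the ground state energy, within $KkJ_{\max}/\sqrt h$, by a linear program.

The order of these errors cannot be lowered. Take $k$ unconstrained REMs with $M$ levels each and $a_i=a\to\infty$. Define $b$ by $MQ(b)=1$. The family $f_s=\prod_{v\in s}1\{g_v>b\}$ is admissible and has value $kaM\E[g;g>b]$, while $F\sim ka\,\E\max_{v\le M}g_v$. For large $M$ the difference is about $(1-0.577\ldots)ka/b$, which has the order of the right side of (\ref{cor1}). For $M=2$ it has order $ka$, so some condition like (\ref{cond}) is needed.

\bigskip
The second situation is that of a {\it regular} constraint. This means that $C_s\in\{0,1\}$ and that, for each set $B$ of subsystems, the $n_B$ distinct restrictions of allowed configurations to $B$ all have equally many extensions. Examples are the models of \cite{G,BK} and the $k$-tuples of spin configurations with a prescribed joint empirical distribution. Condition (\ref{deg}) may fail for them.

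Put $n=|S|$. Replacing all $f_s$ by their average $\bar f$, as functions on $\mathbb R^k$, preserves (\ref{adm}) and does not decrease $\mathcal V$. In terms of the law $p=n\bar f\gamma$ and its marginals $p_B$, we obtain
\begin{equation}\label{reg}
\Phi=\ln n+\sup\Big\{\int a\cdot x\,dp-\KL(p|\gamma)\ :\ p_B\le n_B\gamma\ \mbox{ for all }B\Big\}.
\end{equation}

Fix $k,\beta,J_i$ and $h>0$, and assume $n_{\{i\}}\ge2^{hN}$ for all $i$. Put $U_a(x)=\ln n+a\cdot x-|x|^2/2$. The mean $x$ of a law allowed in (\ref{reg}) satisfies $|x_B|^2/2\le\KL(p_B|\gamma)\le\ln n_B$. Let $I\ne\emptyset$, and let $a'$ be $a$ with the coordinates in $I$ set to zero. The upper bound $F\le\Phi$, applied to $a'$, then gives
\[
F^I\le U_{a'}(x)\quad\mbox{for some $x$ with } |x_B|^2\le2\ln n_B\ \mbox{ for all }B .
\]
Moving $x_i$ to the nearest point of $[0,a_i']$ preserves both properties, so we assume $0\le x_i\le a_i'$.

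Put $y_i=(1-\epsilon)x_i$ for $i\notin I$ and $y_i=\sqrt{\epsilon hN\ln2/k}$ for $i\in I$. For every nonempty $B$,
\[
|y_B|^2\le2(1-\epsilon)\ln n_B+\epsilon hN\ln2\le2\ln n_B-\epsilon hN\ln2 .
\]
The uniform law on the cube $y+[0,1]^k$ has marginal densities $\exp(|y_B|^2/2+O(\sqrt N))$ with respect to $\gamma$. It is therefore allowed in (\ref{reg}) for large $N$, and $\Phi\ge U_a(y)-O(\sqrt N)$. On the other hand,
\[
U_a(y)-U_{a'}(x)\ge a_{\min}\sqrt{\epsilon hN\ln2/k}-\epsilon|a|^2-\tfrac12\epsilon hN\ln2 .
\]
For small fixed $\epsilon$ this is a positive multiple of $N$. So (\ref{cond}) holds with $m$ independent of $N$.

\medskip\noindent{\bf Corollary 2.} {\it For fixed $k,\beta,J_i,h$ and any regular constraint with all $n_{\{i\}}\ge2^{hN}$, we have $\E|\ln Z-\Phi|=O(1)$, with $\Phi$ given by (\ref{reg}). In particular, up to a bounded error the free energy depends on the constraint only through the numbers $n_B$.}

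\bigskip
We now solve (\ref{Phi}) for two subsystems. Let $C$ be any matrix of zeros and ones in which every level $v$ has degree $d_v\ge2$. Write $a_v=a_i$ for $v\in V_i$. Introduce a threshold $b_v$ for each level, and put
\[
\hat H_s=\sum_{v\in s}a_v\min(g_v,b_v),\qquad \rho(z)=\max_{0\le t\le1}t(z-\ln t).
\]
The maximum is at $t=\rho'(z)=\min(1,e^{z-1})$. Define
\begin{equation}\label{W}
W(u,b)=u+\sum_va_v\E(g_v-b_v)_++\sum_s\E\rho(\hat H_s-u).
\end{equation}
Since $H_s=\hat H_s+\sum_{v\in s}a_v(g_v-b_v)_+$, every admissible $f$ satisfies
\begin{equation}\label{dual}
W(u,b)-\mathcal V(f)\ge\sum_va_v\E\Big[(g_v-b_v)_+\Big(1-\sum_{s\ni v}\E(f_s\mid g_v)\Big)\Big]\ge0 .
\end{equation}

Taking $f_s=1/|S|$ in (\ref{dual}) shows that each $b_v$ is bounded below on sublevel sets of $W$, because $d_v<|S|$. The inequalities $\rho\ge0$ and $\rho(z)\ge z$ then bound $u$ on both sides. So $W$ has a minimum with all $b_v\in(-\infty,+\infty]$. With $f_s=\rho'(\hat H_s-u)$ we have
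\[
\frac{\partial W}{\partial u}=1-\sum_s\E f_s,\qquad
\frac{\partial W}{\partial b_v}=a_vQ(b_v)\Big(\sum_{s\ni v}\E(f_s\mid g_v=b_v)-1\Big).
\]
The last bracket tends to $d_v-1>0$ as $b_v\to\infty$. Hence the minimizer is finite and these derivatives vanish there. The function $\E(f_s\mid g_v)$ is nondecreasing in $g_v$ and constant above $b_v$. So this $f$ is admissible, and it gives equality throughout (\ref{dual}). Thus $\Phi=\min W$.

Suppose now that both subsystems have $2^N$ levels and that all degrees equal $D\ge2^{hN}$. Put $n=2^ND$. Use the common threshold $b$ with $Q(b)=2^{-N}$, and let $u$ solve
\begin{equation}\label{T}
nT(u)=1,\qquad T(u)=\E\min(1,e^{\hat H_s-u}).
\end{equation}
The family $f_s=\min(1,e^{\hat H_s-u})$ is admissible, since for $v\in s$
\[
1=n\E f_s\ge nQ(b)\max_{g_v}\E(f_s\mid g_v)=D\max_{g_v}\E(f_s\mid g_v).
\]
Its value is at least $u$. Conversely, $\E(g-b)_+\le Q(b)/b$ and $\rho(z)\le\min(1,e^z)+z_+$. Therefore
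\[
\Phi\le W(u,b)\le u+(a_1+a_2)/b+1+n\E(\hat H_s-u)_+ .
\]
As $\hat H_s$ is concave in $g_s$, the tail $\tau(t)=\mathbb P(\hat H_s>t)$ is log-concave by Pr\'ekopa's theorem. Also $\tau(0)\ge1/4$, $\tau(u)\le1/n$ and $0<u\le\ln n+|a|^2/2$. Hence $n\tau(u+t)\le(4/n)^{t/u}$ for $t\ge0$, and the last term above is at most $u/\ln(n/4)=O(1)$. Together with Corollary 1 this proves the following.

\medskip\noindent{\bf Theorem 2.} {\it For any matrix of zeros and ones with degrees at least $2$, $\Phi=\min W$. If the degrees are at least $2^{hN}$, then $F=\min W+O(1)$. If moreover the matrix is $2^N\times2^N$ and all degrees are equal, then $F=u+O(1)$, with $u$ given by (\ref{T}). The errors are uniform for $\beta,J_1,J_2,h$ in compact subsets of $(0,\infty)$.}

\medskip
The single equation (\ref{T}) thus covers all phases and the crossovers between them. Let us evaluate it for fixed $\beta$, with $J_1=1\ge J_2=J$ and $D\asymp2^{hN}N^{-\eta}$, $0<h<1$. Here $\asymp$ means equality up to factors bounded in $N$. A fixed nonzero overlap of the two spin configurations corresponds to $\eta=1/2$.

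Put $\beta_1=2\sqrt{\ln2}$ and, with $l=\sqrt{2\ln M}$,
\[
\varphi(M,t)=\begin{cases}\ln M+t^2/2,& t\le l,\\ tl-(t/l)\ln(1+t-l),& t>l.\end{cases}
\]
Let $\theta$ be the limit as $N\to\infty$ of $\min(1,\sqrt{2\ln n}/|a|)$ if $h\le J^2$, and of $\min(1,\sqrt{2\ln D}/a_2)$ if $h>J^2$. Tilting the disorder by $e^{\theta\hat H_s}$ gives
\begin{equation}\label{tilt}
T(u)=e^{-\theta u}M_1M_2\,\E_\theta\min\big(e^{-\theta(\hat H_s-u)},e^{(1-\theta)(\hat H_s-u)}\big),
\end{equation}
where $M_i=\E e^{\theta a_i\min(g,b)}$. Recall that $b=l-(\ln l+O(1))/l$ with $l=\sqrt{2N\ln2}$.

In all cases $b-\theta a_2$ is positive and of order $\sqrt N$. So $M_2\asymp e^{\theta^2a_2^2/2}$, and the tilted second summand of $\hat H_s$ is Gaussian up to an exponentially small probability. If $h>J^2$ and $\beta>\beta_1$, then $\theta a_1-b$ is positive and of order $\sqrt N$, and $M_1\asymp2^{-N}e^{\theta a_1b}$. Otherwise $\theta a_1\le b+o(1)$ and $M_1\asymp e^{\theta^2a_1^2/2}$.

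It follows that the tilted law of $\hat H_s$ gives mass $O(N^{-1/2})$ to every unit interval. It gives mass $\asymp N^{-1/2}$ to the unit intervals within $O(\sqrt N)$ of $z_0=a_1\min(\theta a_1,b)+\theta a_2^2$. The last factor in (\ref{tilt}) is therefore $\asymp N^{-1/2}$ if $\theta<1$ and $u=z_0+O(\sqrt N)$. It is $\asymp1$ if $\theta=1$ and $u\ge z_0-O(\sqrt N)$. Solving (\ref{T}) with these estimates gives a root in the stated ranges, and we find
\begin{equation}\label{phases}
F=O(1)+\begin{cases}\varphi(2^ND,\,|a|),&h\le J^2,\\
\varphi(2^N,a_1)+\varphi(D,a_2),&h>J^2.\end{cases}
\end{equation}
The terms of order $N$ give the paramagnetic, mixed and spin glass phases of \cite{AS}. The logarithmic terms are those of the two-level tree \cite{BoK}, now for every matrix with these degrees.

A correction of a different kind appears for orthogonal spin configurations with equal couplings. Let $N$ be even, $D=\binom N{N/2}$, $a_1=a_2=a$ and $\beta>\beta_1$. Put $\theta=b/a$, which tends to $\beta_1/\beta<1$. Each variable $z_i=a(b-g_{s_i})_+$ has an atom $2^{-N}$ at zero. Its density is $O(2^{-N}e^{\theta z})$ for all $z>0$, and has exactly this order for $z=O(\ln N)$. Hence, for $1\le y=O(\ln N)$,
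\[
nT(2ab-y)=n\,\E\min(1,e^{y-z_1-z_2})\asymp N^{-1/2}\,y\,e^{\theta y}.
\]
Theorem 2 now gives
\begin{equation}\label{loglog}
F=2\beta N\sqrt{\ln2}-\frac\beta{\beta_1}\Big(\frac32\ln N-\ln\ln N\Big)+O(1).
\end{equation}

\bigskip
We turn to the ferromagnetic model, again with any $k$. Fix $o\in S$ and favour the level $o_i$ by an energy $Nw_i$. This multiplies $C_s$ by $\exp(\beta N\sum_{i:s_i=o_i}w_i)$.

Suppose that $k$ is fixed and that the original constraint consists of zeros and ones and satisfies (\ref{deg}) with $D\ge2^{hN}$. Split $Z$ according to the set $B=\{i:s_i=o_i\}$. Each nonempty part is a constrained system of the remaining subsystems, with degrees at least $D-1$. Let $\Phi_B$ be its value (\ref{Phi}), with $\Phi_B=0$ when no subsystem remains. Corollary 1 gives, with an error bounded in $L^1$,
\begin{equation}
\ln Z=\max_B\Big[\sum_{i\in B}(\beta Nw_i+a_ig_{o_i})+\Phi_B\Big]+O(1).
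\end{equation}
This includes the ferromagnetic phase and all partly ordered ones.

The finite size effects in the magnetization $\mathcal M=\E G_o$ can be found with no assumption on the constraint. The ratio $r_s=G_s/G_o$ depends only on $g_{s\cup o}$. Let $\Pi$ be the supremum of $\sum_{s\ne o}\E f_s$ over functions $f_s$ of $g_{s\cup o}$ such that
\begin{equation}\label{Pi}
0\le f_s\le r_s,\qquad\sum_{s\supset A,\ s\ne o}\E(f_s\mid g_{A\cup o})\le1\quad\mbox{for all }A\subset V\setminus o,
\end{equation}
including $A=\emptyset$. The choice $f_s=\E(G_s\mid g_{s\cup o})$ shows that $1-\mathcal M\le\Pi$.

Conversely, let $f$ satisfy (\ref{Pi}) and put $\Lambda=\sum_{s\ne o}f_s$. The computation (\ref{second}), made conditionally on $g_o$, gives $\E\Lambda^2\le2^k\E\Lambda$. Since $\Lambda\le\sum_{s\ne o}r_s$, the Cauchy--Schwarz inequality yields
\[
1-\mathcal M\ge\E\frac\Lambda{1+\Lambda}\ge\frac{(\E\Lambda)^2}{\E\Lambda(1+\Lambda)}\ge\frac{\E\Lambda}{2^k+1}.
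\]
At zero temperature the same argument applies, with $r_s$ the indicator that $s$ is better than $o$.

\medskip\noindent{\bf Theorem 3.} {\it For every constraint and every temperature,}
\begin{equation}
\frac\Pi{2^k+1}\le1-\mathcal M\le\Pi .
\end{equation}

For the unconstrained two-user channel, union bounds that are tight within a constant factor were obtained in \cite{SMG}. As an illustration of Theorem 3, take two subsystems at zero temperature, with $2^N$ levels, equal degrees $D\asymp2^{hN}$ and $0<h<J^2\le1$. Put
\[
\varepsilon(M,\delta)=\E\min\{1,MQ(g+\delta)\},
\]
\[
\delta_1=\sqrt{2N}\,w_1,\qquad\delta_2=\sqrt{2N}\,\frac{w_2}J,\qquad\delta_3=\sqrt{2N}\,\frac{w_1+w_2}{\sqrt{1+J^2}} .
\]
The union bound given $g_o$ shows that $1-\mathcal M\le\varepsilon(D,\delta_1)+\varepsilon(D,\delta_2)+\varepsilon(n,\delta_3)$. Each of the first two terms is also a lower bound up to a constant, since it comes from $D-1$ independent competitors.

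For the third term, let $e=(1,J)/\sqrt{1+J^2}$, let $e'$ be a unit vector orthogonal to $e$, and define $t_*$ by $Q(t_*)=1/n$. For $s$ disjoint from $o$ take
\[
f_s=1\{e\cdot g_s>\max(e\cdot g_o+\delta_3,\,t_*),\ |e'\cdot g_s|\le1\},
\]
and put $f_s=0$ otherwise. The sum in (\ref{Pi}) is at most $1$ for $A=\emptyset$ and for $A=s$. For a single level it is at most $DQ(e_2t_*-1)$, which tends to zero because $h<J^2$. Also $\sum_s\E f_s\asymp\varepsilon(n,\delta_3)$. Hence
\begin{equation}\label{mag}
1-\mathcal M\asymp\varepsilon(D,\delta_1)+\varepsilon(D,\delta_2)+\varepsilon(n,\delta_3).
\end{equation}
Each term is a one-dimensional Gaussian integral, evaluated by splitting it at $MQ(g+\delta)=1$. With $w_c=\sqrt{h\ln2}$, the first one is
\[
\varepsilon(D,\delta_1)\asymp\begin{cases}N^{-w_1/(2w_c)}\,e^{-N(w_1-w_c)^2},&w_c<w_1<2w_c,\\
N^{-1/2}\,e^{-N(w_1^2/2-w_c^2)},&w_1\ge2w_c .\end{cases}
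\]
These are the two regimes found in \cite{AS}, now with their powers of $N$. The factor $1/2$ in the second exponent is missing there.

We conclude that the local conditions (\ref{adm}) determine all divergent terms of the free energy whenever (\ref{cond}) holds with $m$ bounded below. They do not determine the bounded term. For trees and for the nondegenerate models of \cite{BK}, the known limit theorems remain more precise in this respect. It is also open whether Corollary 2 extends, with error $O(k)$, to a growing number of subsystems.

\end{document}
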